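\documentclass[aps,prl,twocolumn,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hr}{\mathsf{H}}
\newcommand{\Vr}{\mathsf{V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lo}{\mathfrak{l}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Proof of stretched-exponential correlations during a slow
interaction quench in the Bose-Hubbard chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bosonization predicts that a slow linear ramp of the interaction makes the
single-particle correlations of a one-dimensional Bose gas decay as a stretched
exponential. Whether this survives in the Bose-Hubbard model, whose phonons
interact, was left open by Bernier, Citro, Kollath and Orignac. We prove that it
does at large filling and large Luttinger parameter. Starting from the exact
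ground state, we control the full many-body evolution for a broad class of slow
ramps, including ramps that destroy the condensate. For an interaction growing as
$(1+t/t_0)^\alpha$, the correlations converge, uniformly in distance and with no
adjustable prefactor, to an explicit scaling form. It contains a stretched
exponential with exponent $\alpha/(\alpha+2)$, a singularity on the generalized
light cone, and a plateau that fixes the surviving condensate fraction.
\end{abstract}

\maketitle

{\it Introduction:} Isolated atomic gases can be driven into states that have no
equilibrium counterpart, and the spreading of their correlations can be followed in
real time~\cite{Calabrese,Cheneau}. In one dimension even a slow drive has strong
effects, because the longest phonons never follow it
adiabatically~\cite{PG}.

Most of what is known analytically about such ramps comes from the harmonic
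Tomonaga-Luttinger liquid (TLL)~\cite{PG,Dora,Dziarmaga}. Extending work of
Polkovnikov and Gritsev~\cite{PG}, Bernier, Citro, Kollath and Orignac~\cite{BCKO}
found that a large linear increase of the interaction produces correlations
$\exp[-(x/x_*)^{1/3}]$ behind a curved front. Their Bose-Hubbard simulations
confirmed the front for moderate ramps. They left open whether the stretched
exponential occurs in that model, since relaxation processes absent from the TLL
could take over during a large ramp.

Later work solved the TLL for further protocols~\cite{CS,Dupays} and found that
the stretching exponent can depend on the protocol~\cite{Chudzinski}. These
results assume the harmonic description. It compares well with numerics for
moderate ramps~\cite{Pollmann}, but mode coupling can invalidate it at long
times~\cite{Mitra}. Rigorous results address other regimes. Norm approximations
by Bogoliubov dynamics require an almost complete
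condensate~\cite{LNS,Benedikter}, Bose-Hubbard Lieb-Robinson bounds limit
propagation without determining the correlations~\cite{Lemm}, and
Ref.~\cite{Porta} concerns the response of fermions to weak perturbations. We know
of no microscopic proof of the stretched exponential.

We give such a proof here, for the Bose-Hubbard ring at large filling and large
Luttinger parameter. We first show that the Gaussian formula for the correlations
is asymptotically exact for general slow ramps, however large the phase
fluctuations become. We then obtain the whole correlation profile for power-law
ramps. For the linear ramp, its short-distance part has exactly the exponent and
coefficient predicted in Ref.~\cite{BCKO}. The proofs are in the supplementary
material.

{\it Model:} We consider $\bar nL$ bosons, with $\bar n$ an integer, on a ring of
$L$ sites,
\begin{equation}
H=-J\sum_y\big(b^\dagger_{y+1}b_y+\text{h.c.}\big)
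+\frac{U(t)}2\sum_y n_y(n_y-1),
\label{eq:BH}
\end{equation}
with $J,U>0$ and $\hbar=1$. The system starts in the exact ground state of $H(0)$
and evolves under $H(t)$. We study
$G(x,t)=\langle b^\dagger_xb_0\rangle_t/\bar n$. The bare sound velocity and
Luttinger parameter are $u=\sqrt{2J\bar nU}$ and $K=\pi\sqrt{2J\bar n/U}$. We use
$h=\pi/K$ and the time variable $s=\int_0^tu\,dt'$. A dot denotes $d/ds$, a
subscript $0$ an initial value, and $\gamma=\dot h/h$ is the ramp rate.

At large filling, $H/u$ approaches the rotor Hamiltonian~\cite{Fisher}
\begin{equation}
\Hr=-\frac h2\sum_y\frac{\partial^2}{\partial\theta_y^2}
+\frac1h\sum_y(1-\cos w_y),
\label{eq:rotor}
\end{equation}
where $w_y=\theta_{y+1}-\theta_y$. We bound the error of this step, so all our
results concern Eq.~(\ref{eq:BH}) itself. Expanding the cosine gives phonons of
frequency $\omega_q=2|\sin(q/2)|$ with interactions of relative strength $1/K$.
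These cannot simply be dropped. The predicted decay length for a linear ramp is
$x_*\sim K^3u_0t_0$, so the size of the system and the elapsed time $s$ both far
exceed $K$.

We fix $A\ge1$ and $B$, take a small parameter $\eps$, and set $\ell=\eps^{-B}$.
We admit every $C^2$ ramp on $0\le s\le s_f$, monotonic or not, such that
\begin{equation}
\begin{gathered}
\eps^A\le h\le\eps,\qquad \int_0^{s_f}|\gamma|\,ds\le A\ln\frac1\eps,\\
|\gamma|\le\ell^{-1},\qquad|\dot\gamma|\le\ell^{-2},\qquad
s_f\le\eps^{-A}\ell,\\
\ell\le L\le\eps^{-A}\ell,\qquad \bar n\ge L^6 .
\end{gathered}
\label{eq:hyp}
\end{equation}
The ramp may begin with a kink, $\gamma(0)\ne0$.

{\it Evolution of the single-particle correlation function:} The anharmonicity
dresses $\omega_q$ into a frequency $\Omega_q(h)$. It is a polynomial in $h$,
fixed by a ramp-independent recursion, with
$|\Omega_q/\omega_q-1|\le\eps^{1/2}$. Let $f_q$ solve the corresponding mode
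equation
\begin{equation}
\ddot f_q-\gamma\dot f_q+\Omega_q^2f_q=0,
\label{eq:mode}
\end{equation}
with $f_q(0)=1$ and $\dot f_q(0)=i\Omega_q(h_0)$. Put $\Lambda=\ell^{-4/5}$ and
\begin{equation}
I(x,s)=\frac{h_0}{2L}\sum_{0<|q|\le\Lambda}
\frac{|f_q(s)|^2}{\Omega_q(h_0)}\,(1-\cos qx).
\label{eq:I}
\end{equation}

{\bf Theorem 1.} {\it For each $A$ there is $B_0(A)$ with the following property.
For every $B\ge B_0$ there is a constant $C$ such that, for all small $\eps$, all
systems obeying Eq.~(\ref{eq:hyp}), all $x$ and all $s\le s_f$,}
\begin{equation}
\big|G(x,t)-e^{-I(x,s)}\big|\le C\eps^{1/3}.
\label{eq:main}
\end{equation}

The exponent $I$ need not be small, so no condensate is required.

The proof expands the logarithm of the wave function, as in Sj\"ostrand's analysis
of potential wells in high dimension~\cite{Sjostrand}. Here the well is gapless and
time dependent, and three facts make it tractable. First, each order of the
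expansion costs only powers of $\ln L$, so the dressed vacuum can be built to any
accuracy. Second, modes with $|q|>\Lambda$ follow this vacuum up to one
nonadiabatic correction. Third, modes with $|q|\le\Lambda$ can be strongly
squeezed, but they interact through their gradients, which are small. The result
is a non-Gaussian state that is close in norm to the exact one.

{\it Asymptotic expansion of the single-particle correlation function:} Consider
now $U(t)=U_0\tau^\alpha$, with $\tau=1+t/t_0$ and $\alpha>0$, observed when
$K(t)=K_f$. Define
\begin{equation}
\beta=\frac{\alpha}{\alpha+2},\quad \lambda=\frac{K_0}{K_f^2},\quad
x_B=2\int_0^tu\,dt'.
\end{equation}
The length $x_B$ is the front proposed in Ref.~\cite{BCKO}. With
$\nu=(1+\beta)/2$, let
\begin{equation}
\mathcal F_\beta(X)=\frac{\Gamma(\nu)^2}{2^{2-\beta}}\int_0^\infty\!
\frac{J_\nu(z)^2}{z^\beta}\,(1-\cos2Xz)\,dz .
\label{eq:F}
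\end{equation}

{\bf Theorem 2.} {\it Fix $\alpha,\lambda>0$ and $B\ge B_0(2+1/\beta)$. Let
$K_f\to\infty$ with $u_0t_0=(1+\alpha/2)(K_f/\pi)^B$, $L/x_B\to\infty$,
$L\le K_fx_B$ and $\bar n\ge L^6$. Then}
\begin{equation}
\max_{0\le x\le L/2}\Big|G(x,t)-e^{-\lambda\mathcal F_\beta(x/x_B)}\Big|\to0 .
\label{eq:scaling}
\end{equation}

The profile has three regimes. Well inside the front,
\begin{equation}
\begin{gathered}
\mathcal F_\beta(X)=c_\beta X^\beta+O(X),\\
c_\beta=\frac{2^{2\beta-3}\,\Gamma(\nu)^2}{\Gamma(1+\beta)\sin(\pi\beta/2)} .
\end{gathered}
\label{eq:inside}
\end{equation}
Since $\lambda$ is arbitrary, this law can hold over any number of $e$-foldings of
$G$. More precisely, with $x_*=x_B(\lambda c_\beta)^{-1/\beta}$,
\begin{equation}
\lim_{\lambda\to\infty}\limsup_{K_f\to\infty}\max_{0\le x\le L/2}
\Big|G-e^{-(x/x_*)^\beta}\Big|=0 .
\label{eq:stretched}
\end{equation}
Every stretching exponent in $(0,1)$ therefore occurs in the Bose-Hubbard chain.
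For the linear ramp, $\beta=1/3$ and $\lambda=\tau/K_0$. In terms of
$\xi=3x/(2u_0t_0)$, and for $\tau\to\infty$,
\begin{equation}
\Big(\frac x{x_*}\Big)^{1/3}\sim
\frac{2^{1/3}\pi^2\tau^{1/2}}{K_0\,\Gamma(1/3)^3}\,\xi^{1/3}.
\end{equation}
This is the leading term found by bosonization in Ref.~\cite{BCKO}.

At the front, $\mathcal F_\beta$ is continuous but singular:
\begin{equation}
\mathcal F_\beta(X)=\mathcal F_\beta(1)
-\frac{c_\beta\,d_\pm\,|1-X|^\beta}{2\cos(\pi\beta/2)}+O(|1-X|),
\label{eq:front}
\end{equation}
with $d_-=\cos\pi\beta$ for $X<1$ and $d_+=1$ for $X>1$. For $\alpha<2$ the
limiting correlation thus has a cusp-shaped dip exactly at $x_B$. For the linear
ramp, the outer amplitude of the cusp is twice the inner one. For $\alpha>2$ the
correlation instead rises through the front with a vertical tangent.

Far outside the front, $\mathcal F_\beta\to1/(4\beta)$. Averaging
Eq.~(\ref{eq:scaling}) over the ring gives the fraction of bosons at zero momentum,
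\begin{equation}
\frac{N_{q=0}}{\bar nL}\to e^{-\lambda/(4\beta)} .
\label{eq:fraction}
\end{equation}
For the linear ramp this is $e^{-3\tau/(4K_0)}$. By Theorem 1 with constant $h$,
the same fraction tends to one in both the initial and the final ground state. The
loss of coherence is entirely dynamical.

{\it Experimental implementation and detection:} The regime studied here is that of
an array of tunnel-coupled condensates with many atoms per well. Equation
(\ref{eq:scaling}) predicts that $-\lambda^{-1}\ln G$, plotted against $x/x_B$,
collapses onto one curve for each $\alpha$. Equation (\ref{eq:fraction}) gives the
weight of the central time-of-flight peak. Our conditions on the filling and the
ramp time are sufficient ones. We have not optimized them, and they are far more
demanding than an experiment could meet.

{\it Conclusion:} We proved that a slowly driven Bose-Hubbard chain develops
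stretched-exponential correlations behind a generalized light cone. This answers
the question of Ref.~\cite{BCKO} affirmatively at large filling and large $K$, and
it extends to all power-law ramps. The result does not cover unit filling, fixed
$K$, or $L\to\infty$ at fixed couplings. It also does not resolve algebraic
factors such as $x^{-1/(2K)}$, which tend to one in our limit.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\setcounter{secnumdepth}{2}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}\Large Supplementary material\end{center}

\section{Derivation of Eq.~(\ref{eq:main}) of the main text}

Constants $C$ may depend on $A$ and $B$, and $\lo$ stands for any factor
$C(\ln L)^C$. We write $X\lesssim Y$ if $X\le C\eps^{-c}Y$ with $c$ depending
\emph{only on $A$}. Thus $L\lesssim\ell$, $s_f\lesssim\ell$, $1/h\lesssim1$ and
$\lo\lesssim1$. Finitely many exponents $c$ occur, and we choose $B_0$ so large
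that $\eps^{-c-1}\le\ell^{1/20}$ for all of them. A term is $O(\eps^\infty)$ if it
is smaller than every power of $\eps$, and hence of $1/L$. We set
$\rho=\eps^{1/4}$ and fix an integer $M\ge20(A+B)$, so that
$\rho^{2M}\le L^{-10}$.

We use three published results.
\begin{itemize}
\item[(BL)] Brascamp-Lieb inequality~\cite{BL}. Let $\mu\propto e^{-\Phi}$ be a
probability measure on an open convex set, with $\nabla^2\Phi\ge\mathsf M>0$ for a
constant matrix $\mathsf M$. Then
$\Var_\mu F\le\E_\mu\|\mathsf M^{-1/2}\nabla F\|^2$. Applied to the tilted
measures $e^{rg\cdot\theta}\mu$, this bounds the second derivative of
$\ln\E e^{rg\cdot\theta}$. For even $\mu$ it follows that
$\mu(|g\cdot\theta|>r)\le2\exp[-r^2/(2g\cdot\mathsf M^{-1}g)]$.
\item[(P)] Pr\'ekopa's theorem~\cite{Prekopa}. Marginals of log-concave functions
are log-concave.
\item[(G)] Ginibre's inequality~\cite{Ginibre}. In the ground state of
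$-\frac h2\Delta-\sum_yJ_y\cos w_y$ with $J_y\ge0$, each $\langle\cos w_y\rangle$
is nondecreasing in every coupling. Ginibre proved this monotonicity for classical
ferromagnetic plane rotators. It passes to the ground state by discretizing
imaginary time, which gives such a classical model (see also Ref.~\cite{Miyao}).
\end{itemize}

\subsection{Rotor representation}

Identify the Fock state $n_y=\bar n+p_y$ with the function $e^{ip\cdot\theta}$,
where $\sum_yp_y=0$. This embeds the bosons in the space of functions on the
$L$-torus that are invariant under global rotations. For $x\ne y$, the operator
$b_x^\dagger b_y$ multiplies $e^{ip\cdot\theta}$ by
$[(\bar n+p_x+1)_+(\bar n+p_y)_+]^{1/2}e^{i(\theta_x-\theta_y)}$. We use this
formula for all $p$. The physical subspace, where every $p_y\ge-\bar n$, is
invariant. A geometric mean lies between its arguments, so
\begin{equation}
\big\|(b_x^\dagger b_y/\bar n-e^{i(\theta_x-\theta_y)})\psi\big\|
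\le\bar n^{-1}\big\|(1+|p|)\psi\big\| .
\label{s:hop}
\end{equation}
Since $|p|^2\le2\Hr/h$, we have, up to a scalar,
\begin{equation}
H/u=\Hr+\Vr,\qquad\|\Vr\psi\|\le\kappa\|(\Hr+1)^{1/2}\psi\|,\qquad
\kappa\lesssim L^{-5}.
\label{s:V}
\end{equation}

Configurations with $\|w\|_\infty<\rho$ and $\sum_yw_y=0$ form a convex set
$\mathcal C_0$ in the space of real vectors $\theta$ of zero mean. There we write
$w=D\theta$ and $\omega=(D^TD)^{1/2}$. The operator $\omega$ has eigenvalues
$\omega_q\ge4/L$ for $q\neq0$. The gradients in $\theta$ and $w$ are $\nabla$ and
$\partial$, with $\nabla=D^T\partial$, and the dot product is bilinear. Fourier
transforms are unitary, and sums over $q$ omit $q=0$. The form
$\frac12\sum_qa_q|\theta_q|^2$, with $a_q=a_{-q}$, is said to have \emph{symbol}
$a_q$. Finally, $W=\sum_y(1-\cos w_y)$.

\subsection{Dressed vacuum and nonadiabatic correction}

A translation-invariant homogeneous polynomial of degree $d\ge2$ can be written
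$F=\sum\varphi(y_1,\dots,y_d)w_{y_1}\cdots w_{y_d}$, with $\varphi$ symmetric and
of zero mean in each variable. Let $\omega_{(i)}$ act on the $i$th variable, and
define
\begin{equation}
\|F\|_r=\max_{i_1,\dots,i_r}\frac1L\sum_{y_1,\dots,y_d}
\big|\omega_{(i_1)}\cdots\omega_{(i_r)}\varphi\big|,\qquad r=0,1,2,
\end{equation}
where indices may repeat. For a general polynomial we add the norms of its
homogeneous parts and ignore constants. The sign $\equiv$ means equality up to a
term independent of $\theta$, and $F_{\ge4}$ is the part of degree at least four.
All polynomials below are even and of degree at most $4M$.

Let $S_{\rm h}=\frac12\theta\cdot\omega\theta$ be the harmonic action, and let
$\mathcal D=\nabla S_{\rm h}\cdot\nabla$. On kernels, $\mathcal D$ acts as
$\sum_i\omega_{(i)}$. We have $\|S_{\rm h}\|_1\le1$ and
$\|\sum_yw_y^d\|_0\le2^d$.

\medskip\noindent{\bf Lemma 1.} {\it For $r\in\{0,1\}$,
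\[
\|F\|_{r+1}\le4\|F\|_r,\qquad
\|\mathcal D^{-1}F\|_{r+1}\le C\ln L\,\|F\|_r .
\]
For $r,r'\in\{1,2\}$,
\[
\|\nabla F\cdot\nabla F'\|_{r+r'-2}\le C\|F\|_r\|F'\|_{r'},\qquad
\|\Delta F\|_0\le C\|F\|_2 .
\]}

{\it Proof.} The operator $e^{-t\omega}$ is the average of the lattice heat kernels
$e^{-v\omega^2}$ with the probability density $t(4\pi v^3)^{-1/2}e^{-t^2/4v}$. It
is therefore a Markov kernel. Its generator has $\ell^1$ norm twice its diagonal
entry, which is at most $4$. Differentiating the density in $t$ bounds the $\ell^1$
norm of $\omega e^{-t\omega}$ by $C/t$. That norm is also at most $4$ and at most
$2Le^{-4t/L}$, so its integral over $t>0$ is at most $C\ln L$. The second estimate
now follows from $\mathcal D^{-1}=\int_0^\infty dt\prod_ie^{-t\omega_{(i)}}$.

The kernel of $\nabla F\cdot\nabla F'=\partial F\cdot\omega^2\partial F'$ is a
symmetrized contraction over one variable, and the normalized $\ell^1$ norm is
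submultiplicative under this contraction. Suppose that $j$ of the $r+r'-2$ external
factors $\omega$ fall on $F$ and $j'$ on $F'$. Then $j\le r$ and $j'\le r'$. Move
$r-j$ of the two internal factors onto $F$ and the other $r'-j'$ onto $F'$. This
gives the third estimate. The kernel of $\Delta F$ is a multiple of a partial trace
of $\omega_{(1)}^2\varphi$, which gives the last. \hfill$\square$
\medskip

Give the weight $d+2j$ to $h^j$ times a polynomial of degree $d$. We define
$S_g=S_{\rm h}+P$, with $P$ of weights $4,\dots,2M$, and $T$, of weights
$2,\dots,2M$, by requiring through weight $2M$ that
\begin{align}
\mathcal DP&\equiv W-\tfrac12\|w\|^2+\tfrac h2\Delta P
-\tfrac12\nabla P\cdot\nabla P,\\
\mathcal DT&\equiv(h\partial_h-1)S_g+\tfrac h2\Delta T-\nabla P\cdot\nabla T .
\end{align}
At a given weight, the last term of each equation contains only lower weights of
the unknown, while $h\Delta$ lowers the degree. The equations can thus be solved by
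increasing weight and, within each weight, by decreasing degree. By Lemma 1, the
coefficient of each power of $h$ is real and satisfies
\begin{equation}
\|P\|_1\le\lo,\qquad\|T\|_2\le\lo .
\label{s:norms}
\end{equation}
Define the remainders, without constant terms, by
\begin{equation}
\mathcal E_1\equiv\tfrac12\nabla S_g\cdot\nabla S_g-\tfrac h2\Delta S_g-W,\qquad
\mathcal E_2\equiv\nabla S_g\cdot\nabla T-\tfrac h2\Delta T-(h\partial_h-1)S_g .
\end{equation}
They consist of polynomials of weight above $2M$ and the Taylor remainder of the
cosine. Using $h\le\rho^2$ and the crude bound $\|F\|_0\le L^2\|F\|_1$, we get
$|\mathcal E_1|+|\mathcal E_2|\le L^{-6}$ on $\mathcal C_0$.

We define $\Omega_q$ and $t_q$ as the symbols of the quadratic parts of $S_g$ and
$T$. The symbol of a quadratic $F$ is bounded by $2\omega_q^{2-r}\|F\|_r$, and the
quadratic part of $P$ contains a factor $h$. Hence
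\begin{equation}
|(h\partial_h)^j(\Omega_q/\omega_q-1)|\le h\lo\le\eps^{1/2}\quad(j=0,1,2),
\qquad|t_q|\le\lo .
\label{s:Omega}
\end{equation}
Taking the quadratic part of $\mathcal E_2$, and using $\|\Delta T\|_0\le\lo$ and
$h^M\le\omega_q$, gives
\begin{equation}
|2\Omega_qt_q-(h\partial_h-1)\Omega_q|\le\lo\,\omega_q^2 .
\label{s:t}
\end{equation}

We will work on the symmetric convex set
\[
\mathcal G=\{\theta\in\mathcal C_0:\ \|\omega^{-1}w\|_\infty<\Theta\},\qquad
\Theta=\eps^{-3A}.
\]
For $F=F_{\ge4}$ we have the operator-norm bounds
\begin{equation}
\|\omega^{1/2}\,\partial^2F\,\omega^{1/2}\|\le C\rho^2\|F\|_1
\ \text{ on }\mathcal C_0,\qquad
\|\partial^2F\|\le C\Theta^2\|F\|_2\ \text{ on }\mathcal G .
\label{s:hess}
\end{equation}
It suffices to check these for real $F$. The first matrix is symmetric and similar
to $\omega\,\partial^2F$, whose absolute row sums are at most $C\rho^2\|F\|_1$. For
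the second, write $w=\omega(\omega^{-1}w)$ in the third and fourth variables, move
both factors $\omega$ onto the kernel, and again bound the row sums.

\subsection{Trial state}

Call $q$ \emph{low} if $|q|\le\Lambda$ and \emph{high} otherwise. For a low mode,
put $k=\dot f/\Omega$ and $\tilde\gamma=\gamma-\dot\Omega/\Omega$. Equation
(\ref{eq:mode}) becomes
\begin{equation}
\dot f=\Omega k,\qquad\dot k=-\Omega f+\tilde\gamma k .
\label{s:system}
\end{equation}
The quantity $\mathcal N=|f|^2+|k|^2$ obeys $\dot{\mathcal N}=2\tilde\gamma|k|^2$.
With Eqs.~(\ref{eq:hyp}) and (\ref{s:Omega}), and the Wronskian identity, we find
\begin{equation}
\mathcal N(s)\le Ce^{2\int_0^s|\gamma|}\le C\eps^{-2A},\qquad
\im(\dot f\bar f)=\Omega_q(h_0)\,h/h_0 .
\label{s:N}
\end{equation}
Set $m_q=-i\dot f_q/f_q$ for low modes. Then
\begin{equation}
-i(\partial_s-\gamma)m_q+m_q^2=\Omega_q^2,\qquad
\frac h{\re m_q}=\frac{h_0|f_q|^2}{\Omega_q(h_0)},\qquad
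\frac{\eps^{3A}\omega_q}C\le\re m_q\le|m_q|\le\frac{C\omega_q}{\eps^{3A}} .
\label{s:m}
\end{equation}
The last bound uses $|m_q|\le|\dot f|^2/\im(\dot f\bar f)$. For high modes set
$m_q=\Omega_q+i\gamma t_q$. The trial action is
\begin{equation}
S=\tfrac12\sum_qm_q|\theta_q|^2+Y,\qquad Y=P_{\ge4}+i\gamma T_{\ge4}.
\end{equation}
Equivalently, $S=S_g+i\gamma T+Q$. The quadratic form $Q$ has symbol
$\zeta_q=m_q-\Omega_q-i\gamma t_q$, which vanishes for high modes and obeys
$|\zeta_q|\lesssim\Lambda$.

Let $\|g\|_m^2=\sum_q\re m_q|g_q|^2$. We claim that on $\mathcal G$
\begin{equation}
|g\cdot\nabla^2P_{\ge4}\,g'|\le\eps^{1/3}\|g\|_m\|g'\|_m .
\label{s:convex}
\end{equation}
Split both vectors into low and high parts. For the high-high term, the first bound
in Eq.~(\ref{s:hess}) gives the coefficient $\rho^2\lo=\eps^{1/2}\lo$. For the other
terms, use the second bound together with
$\|Dg_{\rm low}\|\lesssim\Lambda^{1/2}\|g\|_m$ and
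$\|Dg_{\rm high}\|\le C\|g\|_m$. Their coefficient is $\lesssim\Lambda^{1/2}$,
which proves the claim.

Let $\mu$ be the even probability measure proportional to $e^{-2\re S/h}$ on
$\mathcal G$. By Eq.~(\ref{s:convex}), the Hessian of $2\re S/h$ is at least
$\re m/h$. Hence (BL) gives
\begin{equation}
\Var F\le h\,\E\sum_q\frac{|(\nabla F)_q|^2}{\re m_q}
\lesssim\E\|\omega^{-1/2}\nabla F\|^2 .
\label{s:poincare}
\end{equation}
In particular $\E|\theta_q|^2\lesssim1/\omega_q$. If $F=F_{\ge4}$ is even, then
$(\partial F)_q$ is odd and has zero mean. Apply Eq.~(\ref{s:poincare}) first to
$(\partial F)_q$, using Eq.~(\ref{s:hess}), and then to $F$. This gives
\begin{equation}
\E|(\partial F)_q|^2\lesssim\|F\|_2^2,\qquad\Var F\lesssim L\|F\|_2^2 .
\label{s:var4}
\end{equation}
For a quadratic form with symbol $a_q$, Eq.~(\ref{s:poincare}) gives
\begin{equation}
\Var\Big(\tfrac12\sum_qa_q|\theta_q|^2\Big)\lesssim\sum_q|a_q|^2/\omega_q^2 .
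\label{s:var2}
\end{equation}

Take a smooth even function $0\le\chi_0\le1$, supported in $(-1,1)$ and equal to
one on $[-\frac12,\frac12]$. Let
$\chi=\prod_y\chi_0(w_y/\rho)\,\chi_0((\omega^{-1}w)_y/\Theta)$. In the tail bound
of (BL), the variance parameter is at most
$Ch(1+\eps^{-3A}\Lambda^2)\le C\eps$ for $w_y$, and at most $C\eps^{-3A}\ln L$ for
$(\omega^{-1}w)_y$. Therefore $\mu(\chi\ne1)=O(\eps^\infty)$. On $\mathcal G$ we
have $\|\nabla S\|\lesssim\sqrt L$, and the derivatives of $\chi$ are bounded by
powers of $L$. All terms containing derivatives of $\chi$ are thus
$O(\eps^\infty)$. Our trial state is
\begin{equation}
\Psi_{\rm tr}=\chi e^{-S/h}/\|\chi e^{-S/h}\| .
\end{equation}
It is a smooth function on the torus, with $\langle\Hr\rangle\lesssim L$.

\subsection{Error in the Schr\"odinger equation}

We have $(i\partial_s-\Hr)e^{-S/h}=h^{-1}\mathcal Re^{-S/h}$, where
\[
\mathcal R=-i(\partial_s-\gamma)S+\tfrac12\nabla S\cdot\nabla S
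-\tfrac h2\Delta S-W .
\]
Insert $S=S_g+i\gamma T+Q$ and define
$Z=(\partial_s-\gamma)(\gamma T)-\frac12\gamma^2\nabla T\cdot\nabla T$. By Lemma 1,
$\|Z\|_2\lesssim\ell^{-2}$. We obtain
\begin{equation}
\mathcal R\equiv\mathcal E_1+i\gamma\mathcal E_2+Z_{\ge4}+\nabla Q\cdot\nabla Y
+\tfrac12\sum_qr_q|\theta_q|^2,
\label{s:R}
\end{equation}
with
\[
r_q=-i(\partial_s-\gamma)(\zeta_q+i\gamma t_q)+2\Omega_q\zeta_q
+(\zeta_q+i\gamma t_q)^2 .
\]
The first two terms of Eq.~(\ref{s:R}) are at most $L^{-6}$. We bound the variances
of the other three.
\begin{itemize}
\item[(i)] Equation (\ref{s:var4}) gives
$\Var Z_{\ge4}\lesssim L\ell^{-4}\lesssim\ell^{-3}$.
\item[(ii)] The gradient of $\nabla Q\cdot\nabla Y$ is
$\zeta D^T\partial Y+D^T(\partial^2Y)\zeta w$. Equations (\ref{s:hess}),
(\ref{s:poincare}) and (\ref{s:var4}) give
\[
\Var(\nabla Q\cdot\nabla Y)\lesssim\sum_{\rm low}|\zeta_q|^2
\big(\omega_q\E|(\partial Y)_q|^2+\E|w_q|^2\big)
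\lesssim L\Lambda^4\lesssim\ell^{-11/5}.
\]
\item[(iii)] For high modes, $\zeta_q=0$ and $|r_q|\lesssim\ell^{-2}$. For low
modes, the Riccati equation in Eq.~(\ref{s:m}) gives
$r_q=-i\gamma[2\Omega_qt_q-(h\partial_h-1)\Omega_q]$, so
$|r_q|\lesssim\omega_q^2/\ell$ by Eq.~(\ref{s:t}). By Eq.~(\ref{s:var2}), the
variance of the last term is
$\lesssim\ell^{-4}L/\Lambda+\ell^{-2}L\Lambda^3\lesssim\ell^{-11/5}$.
\end{itemize}
Including the cutoff terms and Eq.~(\ref{s:V}), there is a number $E(s)$ such that
\begin{equation}
\big\|(i\partial_s-\Hr-\Vr+E(s))\Psi_{\rm tr}\big\|\lesssim\ell^{-11/10}.
\label{s:residual}
\end{equation}
Because $\Psi_{\rm tr}$ is normalized, taking the inner product with it shows that
$\im E$ obeys the same bound. We may therefore take $E$ real.

\subsection{Initial state}

A small residual does not by itself identify the ground state. The next lemma does
so. Here $h=h_0$, and $E_0$ is the lowest eigenvalue of $\Hr$.

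\medskip\noindent{\bf Lemma 2.} {\it Every normalized rotation-invariant
eigenfunction $\psi$ of $\Hr$ with eigenvalue $E\le E_0+L^{-2}$ lies within
$CL^{-1/2}$ of a multiple of $\chi e^{-S_g/h}$. In particular, the gap above $E_0$
in this sector is at least $L^{-2}$.}

{\it Proof.} (i) {\it Large phase differences.} Let
$\Hr'=\Hr-(1-\cos w_y)/(2h)$, which has one bond weakened by half. By (G), the
ground-state expectation of $(1-\cos w_y)/(2h)$ for $\Hr'$ can only grow when all
other bonds are removed. It is then at most the ground-state energy of
$-h\partial_w^2+(1-\cos w)/(2h)$. A trial function of width $\sqrt h$ shows that
this energy is at most $C$. Using the ground state of $\Hr'$ as a trial state for
$\Hr$ now gives $\Hr'\ge E_0-C$. For $|w_y|\le\pi$ this implies
\[
\Hr-E_0\ge\frac{w_y^2}{\pi^2h}-C .
\]
For every real Lipschitz function $F$,
\begin{equation}
\langle F\psi,(\Hr-E)F\psi\rangle=\tfrac h2\langle\psi,|\nabla F|^2\psi\rangle .
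\label{s:IMS}
\end{equation}
Following Agmon~\cite{Agmon}, take $F=e^{|w_y|/\sqrt h}$, for which
$\frac h2|\nabla F|^2=F^2$. Then
$\langle\psi,F^2[w_y^2/(\pi^2h)-C]\psi\rangle\le0$. Since $F\le C$ wherever the
bracket is below one, we get $\|F\psi\|\le C$. Thus $|w_y|>\rho/2$ has probability
at most $Ce^{-\rho/\sqrt h}=O(\eps^\infty)$.

Now take $F=\chi_1=\prod_y\chi_0(w_y/\rho)$ in Eq.~(\ref{s:IMS}). The function
$\chi_1\psi$ splits into disjointly supported pieces $\psi_j$, labeled by the
winding number $j=\sum_yw_y/2\pi$, and
\begin{equation}
\sum_j\langle\psi_j,(\Hr-E_0)\psi_j\rangle\le2L^{-2}.
\label{s:sum}
\end{equation}

(ii) {\it Nonzero winding.} Write $w=\bar w+D\theta$ with $\bar w$ constant. Let
$e(\bar w)$ be the lowest Dirichlet eigenvalue of $-\frac h2\Delta+W/h$ on
$\{\theta:\|\bar w+D\theta\|_\infty<\rho\}$. This domain and the function
$W-L\bar w^2/4$ are jointly convex in $(\bar w,\theta)$, because
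$\cos\rho\ge\frac12$. Subtract $L\bar w^2/(4h)$ from the operator and consider the
matrix element of its semigroup between constant functions. By the Trotter formula
it is a limit of integrals of jointly log-concave functions, so by (P) it is
log-concave in $\bar w$. Taking imaginary time to infinity shows that
$e(\bar w)-L\bar w^2/(4h)$ is convex (compare Sec.~6 of Ref.~\cite{BL}). It is also
even, and $e(0)\ge E_0$. With $\bar w=2\pi j/L$ we obtain
\[
\langle\psi_j,(\Hr-E_0)\psi_j\rangle\ge\frac{\pi^2j^2}{hL}\|\psi_j\|^2 .
\]

(iii) {\it Zero winding.} On $\mathcal C_0$ we have
$\Hr e^{-S_g/h}=(E_g-\mathcal E_1/h)e^{-S_g/h}$ for a constant $E_g$. Equations
(\ref{s:Omega}) and (\ref{s:hess}) give $\nabla^2S_g\ge\omega/2$ there. By (BL),
multiplying $e^{-S_g/h}1_{\mathcal C_0}$ by $\chi$ or $\chi_1$ changes it by a
relative amount $O(\eps^\infty)$. The trial function $\chi_1e^{-S_g/h}$ then gives
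$E_0\le E_g+2L^{-5}$. Writing $\psi_0=\phi\,e^{-S_g/h}$, we have
\[
\langle\psi_0,(\Hr-E_0)\psi_0\rangle
=\int_{\mathcal C_0}\Big[\tfrac h2|\nabla\phi|^2
+\big(E_g-E_0-\mathcal E_1/h\big)|\phi|^2\Big]e^{-2S_g/h}
\ge\frac2L\,\delta^2-3L^{-5}.
\]
Here $\delta$ is the distance from $\psi_0$ to the multiples of
$e^{-S_g/h}1_{\mathcal C_0}$, and we used (BL) with $\omega_q\ge4/L$.

Inserting (ii) and (iii) in Eq.~(\ref{s:sum}) gives
$\delta^2+\sum_{j\ne0}\|\psi_j\|^2\le C/L$, which is the first statement. Two
orthonormal vectors cannot both be this close to one line, which gives the gap.
\hfill$\square$
\medskip

We pass to the boson ground state. On the complement of the physical subspace
$|p|\ge\bar n$, so $\Hr+\Vr$ is there far above $E_0\le L/h$. The ground state of
$\Hr+\Vr$ is therefore the physical one, $\Psi(0)$. By Eq.~(\ref{s:V}) and the
variational principle,
$\langle\Psi(0),(\Hr-E_0)\Psi(0)\rangle\le C\kappa(E_0+1)\lesssim L^{-4}$. By the
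gap, its distance from the rotor ground state is $\lesssim L^{-1}$, up to a phase.

At $s=0$ we have $m_q=\Omega_q$ for low modes. Hence
$S-S_g=i\gamma\big(T_{\ge4}+\frac12\sum_{\rm high}t_q|\theta_q|^2\big)$ is purely
imaginary. By Eqs.~(\ref{s:var4}) and (\ref{s:var2}), its variance is
$\lesssim\ell^{-2}(L+L/\Lambda)\lesssim\ell^{-1/5}$. With Lemma 2, the distance
between $\Psi(0)$ and $\Psi_{\rm tr}(0)$ is thus $\lesssim\ell^{-1/10}$, up to a
phase. Integrating Eq.~(\ref{s:residual}) over a time $s_f\lesssim\ell$ by
Duhamel's formula, we conclude that the exact state satisfies
\begin{equation}
\big\|\Psi(s)-e^{i\vartheta(s)}\Psi_{\rm tr}(s)\big\|\lesssim\ell^{-1/10},
\qquad0\le s\le s_f,
\label{s:norm}
\end{equation}
for some real $\vartheta(s)$.

\subsection{Correlation function}

On the physical subspace, $\Hr+\Vr=\frac h2|p|^2+\hat W/h$, where
$\hat W=L-\sum_y(b^\dagger_{y+1}b_y+\text{h.c.})/(2\bar n)\ge0$. Its expectation
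value changes at a relative rate of at most $|\gamma|$, so it stays $\lesssim L$.
Equations (\ref{s:hop}) and (\ref{s:norm}) then give
$G=\langle e^{ig\cdot\theta}\rangle+O(\eps)$. Here
$g\cdot\theta=\theta_x-\theta_0$, and the average is over $|\Psi_{\rm tr}|^2$.

We evaluate this average by Stein's method of integration by parts~\cite{Stein}.
Define
\[
v_q=\frac{h\,g_q}{2\re m_q},\qquad
\sigma^2=g\cdot v=\frac hL\sum_q\frac{1-\cos qx}{\re m_q},\qquad
\Xi=\frac2h\,v\cdot\nabla P_{\ge4}.
\]
Then $v\cdot\nabla(2\re S/h)=g\cdot\theta+\Xi$. The function $\Xi$ is odd and
$\|v\|_m^2=h\sigma^2/2$, so Eqs.~(\ref{s:convex}) and (\ref{s:poincare}) give
$\E\,\Xi^2\le2\eps^{2/3}\sigma^2$. Let
$\phi(r)=\langle e^{irg\cdot\theta}\rangle$. Integration by parts along $v$ yields
\[
\phi'(r)=-r\sigma^2\phi(r)-i\langle\Xi\,e^{irg\cdot\theta}\rangle+O(\eps^\infty).
\]
Solving this equation with $\phi(0)=1$ gives
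\begin{equation}
|\phi(1)-e^{-\sigma^2/2}|
\le C\eps^{1/3}\sigma\int_0^1e^{-\sigma^2(1-r^2)/2}dr+O(\eps^\infty)
\le C\eps^{1/3}.
\end{equation}
The bound is uniform in $\sigma$ because the integral is at most
$\min(1,2/\sigma^2)$. By Eq.~(\ref{s:m}), the low modes contribute exactly $I(x,s)$
to $\sigma^2/2$. The high modes contribute at most $C\eps\ln L$. This proves
Theorem 1.

\section{Asymptotic expansions}

For the ramp of Theorem 2, put $\eps=\pi/K_f$,
$\eta=\ell+s=\ell\tau^{1+\alpha/2}$ and $R=K_0/K_f=\lambda K_f$. Then
\[
h=h_0(\eta/\ell)^\beta,\qquad\gamma=\beta/\eta,\qquad
\eta_f=\ell R^{1/\beta},\qquad x_B=2(\eta_f-\ell).
\]
Equation (\ref{eq:hyp}) holds with $A=2+1/\beta$ once $K_f$ is large. With
$z=q\eta_f$ and $\delta z=2\pi\eta_f/L\to0$, Eq.~(\ref{eq:I}) reads
\begin{equation}
I=\lambda\sum_{0<q\le\Lambda}\delta z\,\frac q{\Omega_q(h_0)}\,
\frac{|f_q/R|^2}{2z}\Big(1-\cos\frac{zx}{\eta_f}\Big),
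\label{s:Isum}
\end{equation}
where $q/\Omega_q\to1$ uniformly and $\Lambda\eta_f\to\infty$.

\subsection{Large momentum contribution}

Let $z\ge2$ and $\eta_*=\max(\ell,2/q)$. By Eq.~(\ref{s:system}), the quantity
$\mathcal J=\mathcal N-(\tilde\gamma/\Omega)\re(f\bar k)$ obeys
\[
\dot{\mathcal J}=\tilde\gamma\mathcal J
-\re(f\bar k)\,\partial_s(\tilde\gamma/\Omega).
\]
For $\eta\ge\eta_*$ we have $\mathcal N/2\le\mathcal J\le3\mathcal N/2$ and
$|\partial_s(\tilde\gamma/\Omega)|\le C/(q\eta^2)$. It follows that
$\mathcal N(\eta_f)\le C\mathcal N(\eta_*)\,h(\eta_f)/h(\eta_*)$. Equation
(\ref{s:N}) gives $\mathcal N(\eta_*)\le C[h(\eta_*)/h_0]^2$. Together,
\begin{equation}
|f_q/R|^2\le C\,(z^{-\beta}+R^{-1}).
\label{s:large}
\end{equation}

\subsection{Small and intermediate momentum contributions}

In the variables $y=\eta/\eta_f$, $\tilde f=f/R$ and
$\Pi=h_0\dot f/[h\,\Omega_q(h_0)]$, the mode equation becomes
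\[
\frac{d\tilde f}{dy}=z_1y^\beta\Pi,\qquad
\frac{d\Pi}{dy}=-z_2y^{-\beta}\tilde f .
\]
Here $z_1=\Omega_q(h_0)\eta_f$ and $z_2=\Omega_q(h)^2\eta_f/\Omega_q(h_0)$ both
equal $z[1+o(1)]$, uniformly. The initial data are $\tilde f=1/R$ and $\Pi=i$ at
$y=R^{-1/\beta}$. Since $\beta<1$, the coefficients are integrable on $(0,1)$.
Gronwall's inequality then bounds $\Pi$ for $z\le2$, so that at the final time
\begin{equation}
|f_q/R|\le R^{-1}+Cz\qquad(z\le2).
\label{s:small}
\end{equation}
It also gives convergence, uniformly for bounded $z$, to the solution with
$z_1=z_2=z$, $\tilde f(0)=0$ and $\Pi(0)=i$. That solution is
$\tilde f=i\,2^{\nu-1}\Gamma(\nu)z^{1-\nu}y^\nu J_\nu(zy)$. Hence, uniformly on
compact subsets of $z>0$,
\begin{equation}
\frac{|f_q/R|^2}{2z}\to\varrho(z)=N_\beta\,z^{-\beta}J_\nu(z)^2,\qquad
N_\beta=2^{\beta-2}\Gamma(\nu)^2 .
\label{s:limit}
\end{equation}

\subsection{Limit of the full single-particle correlation function}

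Insert in Eq.~(\ref{s:Isum}) a smooth cutoff in $z$, compactly supported in
$(0,\infty)$ and equal to one on $[1/z_c,z_c]$. By Eqs.~(\ref{s:large}) and
(\ref{s:small}), the discarded part is at most
$C\lambda(z_c^{-\beta}+R^{-1}\ln L)$ for every $x$, and $R^{-1}\ln L\to0$. In the
retained part, Eq.~(\ref{s:limit}) applies with an error $o(1)$ uniform in $x$.
Poisson summation then replaces the sum by the integral. Its error is a sum of
Fourier transforms of a fixed smooth function at the points $jL/\eta_f$ and
$(x+jL)/\eta_f$, with $j\ne0$. This error vanishes uniformly for $0\le x\le L/2$.
Letting $z_c\to\infty$ gives $I-\lambda\mathcal F_\beta(x/2\eta_f)\to0$ uniformly.
Since $\varrho$ is integrable, $\mathcal F_\beta$ is continuous and has a limit at
infinity, so $2\eta_f$ may be replaced by $x_B$. This proves Theorem 2.

It remains to expand
$\mathcal F_\beta(X)=\int_0^\infty\varrho(z)(1-\cos2Xz)\,dz$. For $z\ge1$,
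Eq.~(10.17.3) of Ref.~\cite{DLMF} gives
\begin{equation}
\varrho(z)=\frac{N_\beta}\pi\,z^{-1-\beta}
\Big[1-\cos\Big(2z-\frac{\pi\beta}2\Big)\Big]+O(z^{-2-\beta}).
\end{equation}
The remainder and the range $z\le1$ contribute continuously differentiable
functions of $X$. The singularities come from the identity, valid for real $k$,
\[
\int_0^\infty z^{-1-\beta}(e^{ikz}-1)\,dz
=-|\Gamma(-\beta)|\,|k|^\beta e^{-i\,\mathrm{sgn}(k)\pi\beta/2}.
\]
\begin{itemize}
\item[(i)] Near $X=0$ only the nonoscillating term is singular. It gives
$c_\beta X^\beta$ with
$c_\beta=2^\beta N_\beta|\Gamma(-\beta)|\cos(\pi\beta/2)/\pi$. By the reflection
formula this is Eq.~(\ref{eq:inside}), and
$c_{1/3}=2^{2/3}\pi^2/\Gamma(1/3)^3$.

For $X\le X_c$ with $X_c$ small, it follows that
$|e^{-\lambda\mathcal F_\beta}-e^{-\lambda c_\beta X^\beta}|\le CX_c^{1-\beta}$
for all $\lambda$. For $X\ge X_c$, the function $\mathcal F_\beta$ is bounded away
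from zero, so both exponentials vanish uniformly as $\lambda\to\infty$. This proves
Eq.~(\ref{eq:stretched}).
\item[(ii)] Near $X=1$ the singular term is
$\frac{N_\beta}{2\pi}\int_1^\infty z^{-1-\beta}\cos[2(1-X)z-\pi\beta/2]\,dz$. The
identity with $k=2(1-X)$ gives Eq.~(\ref{eq:front}).
\item[(iii)] For $X\to\infty$, the Riemann-Lebesgue lemma and Eq.~(10.22.57) of
Ref.~\cite{DLMF} give
\[
\mathcal F_\beta(\infty)=N_\beta\int_0^\infty z^{-\beta}J_\nu(z)^2dz
=\frac{N_\beta\,\Gamma(\beta)}{2^\beta\,\Gamma(\nu)^2\,\Gamma(1+\beta)}
=\frac1{4\beta}.
\]
Since $N_{q=0}/(\bar nL)=L^{-1}\sum_xG(x,t)$ and $L/x_B\to\infty$, this yields
Eq.~(\ref{eq:fraction}).
\end{itemize}

\end{document}
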